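\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\overline{\mathfrak{p}}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
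\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Modularity by descent]{Modularity by descent for residually reducible
representations of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the modularity theorem of Berger and Klosin for
minimal ordinary residually reducible $p$-adic Galois representations of an
imaginary quadratic field. We first show that such a representation is
determined by two of its matrix entries. Complex conjugation exchanges these
entries, and so a twist of the representation extends to the Galois group of
$\Q$. The extension is residually dihedral, hence modular by Wiles's theorem.
The hypotheses on an $L$-value and on reducible deformations are not needed.
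We also point out that the uniqueness of the residual representation, on which
the original theorem rests, fails at anomalous primes. At those primes we treat
crystalline representations only.
\end{abstract}

\maketitle

\section{Introduction}

The modularity lifting theorems of Wiles and Taylor--Wiles \cite{Wiles,TW}
concern residually irreducible representations of $G_\Q$, and Skinner and Wiles
\cite{SW} took up the residually reducible case. In \cite{BK09} Berger and
Klosin proved a residually reducible modularity theorem over an imaginary
quadratic field $F$. They produce cuspforms from Berger's Eisenstein congruences
\cite{Berger}, attach ordinary Galois representations to them by
\cite{Taylor,BH,Urban}, and compare a Hecke algebra with a deformation ring
through the ideal of reducibility \cite{BC,Calegari}. Leopoldt's conjecture for
abelian extensions of $F$ and the main conjecture of Iwasawa theory control the
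Galois side. The later treatments \cite{BK11,BK13,BK15} are more general but
follow the same plan. The purpose of this note is to show that all of this can
be bypassed, because the representations in question come from $\Q$.

Here is the setting. Let $p>3$ be a prime that splits in $F$ as $\fp\fpb$, and
let $\Sigma$ be a finite set of primes of $F$ containing $\fp$ and $\fpb$. Let
$\tau$ be an unramified Hecke character of infinity type $z/\ov z$, let
$\Psi=\tau_\fp$ be its $p$-adic Galois character, and let $\chi_0$ be the
reduction of $\Psi$. We make the following assumptions, all of which are among
those of \cite{BK09}.
\begin{itemize}
\item[(H1)] $p\nmid\#\Cl_F$.
\item[(H2)] If $\fq\in\Sigma$ and $\fq\nmid p$, then
$\chi_0(\Frob_\fq)\neq (N\fq)^{\pm1}$.
\item[(H3)] The $\chi_0^{-1}$-eigenspace of the $p$-part of the class group of
the splitting field $F(\chi_0)$ vanishes.
\end{itemize}
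The character $\chi_0^{-1}$ agrees with the mod $p$ cyclotomic character
$\omega$ on the inertia group at $\fp$. We call $p$ \emph{anomalous} if they
agree on the whole decomposition group. Further terminology is explained in
Section~\ref{s:not}.

\begin{thm}\label{main}
Assume \textup{(H1)--(H3)}. Let $\rho:G_\Sigma\to\GL_2(E)$ be an irreducible
$\Sigma$-minimal representation with $\ov\rho^{\rm ss}\cong1\oplus\chi_0$. If
$p$ is anomalous, assume that $\rho$ is crystalline at $\fp$ and $\fpb$. Then
there are an elliptic newform $f$ of weight $2$ and a Hecke character $\mu$ of
infinity type $z^{-1}$ such that
\[
\rho\otimes\mu_\fp\cong\rho_f|_{G_F}.
\]
In particular, $\rho\otimes\mu_\fp$ is attached to a cuspidal automorphic
representation of $\GL_2(\A_F)$ of weight $2$.
\end{thm}

The proof is a computation with $2\times2$ matrices. We use the two ordinary
lines, one at $\fp$ and one at $\fpb$, as coordinate axes. Class field theory
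provides an element $g$ such that, in these coordinates, $\rho$ is determined by
the upper right entry of $\rho(g)$ and the lower left entry of $\rho(cgc)$,
where $c$ is complex conjugation. After rescaling one axis, these two numbers
are the same for $\rho$ and for a twist of its conjugate. Hence a twist of
$\rho$ extends to $G_\Q$. The reduction of the extension is \emph{irreducible},
and it comes from a theta series. The only deep results used are then two
classical ones, Wiles's theorem over $\Q$ and quadratic base change.

Theorem~\ref{main} gives the theorem in the introduction of \cite{BK09}
(Corollary~\ref{cor2}). It also gives the general modularity theorem
\cite[Theorem 5.17]{BK09}, without the hypotheses on the $L$-value and on
deformations modulo $\varpi^2$ (Corollary~\ref{cor1}), subject to one
reservation. That theorem is formulated and proved for deformations of a
non-split extension $\rho_0$ of $\chi_0$ by $1$, which is asserted to be unique
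in \cite[Corollary 3.5]{BK09}. We prove it whenever $\rho_0$ is unique. However,
the proof of uniqueness overlooks anomalous primes, and for these $\rho_0$ is
not unique (Remark~\ref{gap}). The argument of \cite{BK09} then does not apply.
Ours still covers crystalline $\rho$, but we make no claim when $p$ is anomalous
and $\rho$ is not crystalline.

Section~\ref{s:R} recovers the equality $R=T$ of \cite{BK09} from the same
matrix computation. It also shows how to finish the proof of modularity with the
automorphic inputs of \cite{BK09} in place of Wiles's theorem.

Several of the ideas have precedents. Extracting cocycles from matrix entries,
as in Proposition~\ref{rigid}(a), goes back to Ribet \cite{Ribet76}, and is how
the ideal of reducibility is shown to be principal in \cite{BC,Calegari}. Class
group conditions like (H3) are used to bound extensions in \cite{SW,BK09,BK13}.
Our coordinates resemble Riley's for two-bridge knot groups \cite{Riley}. In
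\cite[\S2]{BK13} self-duality is a hypothesis from which principality is
deduced, whereas here self-duality is the conclusion. Congruences between CM and
non-CM elliptic forms were studied by Hida \cite{Hida}. Berger suggested that
his congruences are base changes of Hida's, but left this undecided
\cite[Introduction and \S3.6]{Berger}. Under our hypotheses,
Theorem~\ref{main} shows that his cuspforms are twists of base changes. We have
not found the descent statement, Theorem~\ref{descent}, in the literature.

\section{Notation and terminology}\label{s:not}

\subsection{Galois groups}
Fix embeddings of $\ov\Q$ in $\C$ and in $\ov\Q_p$, the latter inducing $\fp$.
Let $c\in G_\Q$ be complex conjugation and put $\sigma^c=c\sigma c$ for
$\sigma\in G_F$. We write $D_\fq\supset I_\fq$ for decomposition and inertia
groups, chosen so that $D_\fpb=cD_\fp c$, and $\Frob_\fq$ for an arithmetic
Frobenius. The Galois group of the maximal extension of $F$ unramified outside
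$\Sigma$ is denoted by $G_\Sigma$, and the $p$-adic cyclotomic character by
$\epsilon$.

Coefficients lie in a finite extension $E$ of $\Q_p$ containing the values of
$\Psi$, with ring of integers $\Oo$, uniformizer $\varpi$ and residue field
$\F$. The letter $A$ denotes a complete Noetherian local $\Oo$-algebra with
maximal ideal $\fm$ and residue field $\F$. Representations and cocycles are
always continuous.

\subsection{Hecke characters}
To a Hecke character $\lambda$ of $F$ of infinity type $z^m\ov z^n$, with
$m,n\in\Z$, is attached a $p$-adic character $\lambda_\fp$ of $G_F$ with
$\lambda_\fp(\Frob_\fq)=\lambda(\varpi_\fq)$ for almost all $\fq$. If $\lambda$
is unramified above $p$, then $\lambda_\fp$ equals $\epsilon^{-m}$ on $I_\fp$
and $\epsilon^{-n}$ on $I_\fpb$. Thus $\epsilon$ is attached to $|\cdot|^{-1}$,
where $|\cdot|$ is the idelic norm.

The character $\tau$ is trivial on
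$\A_\Q^\times=\Q^\times\R_{>0}\widehat\Z^\times$. So $\Psi$ is unramified
outside $p$ and satisfies
\begin{equation}\label{psi}
\Psi(\sigma^c)=\Psi(\sigma)^{-1},\qquad \Psi|_{I_\fp}=\epsilon^{-1},\qquad
\Psi|_{I_\fpb}=\epsilon .
\end{equation}
In particular (H2) holds at $\ov\fq$ if it holds at $\fq$. We may and do enlarge
$\Sigma$ so that it is stable under $c$.

\subsection{Galois representations}
As in \cite[Definitions 5.1 and 5.2]{BK09}, a two-dimensional representation
$\rho$ of $G_\Sigma$ over $A$ or $E$ is \emph{$\Sigma$-minimal} if
$\det\rho=\Psi$, if $\rho$ is unramified at every $\fq\in\Sigma$ with
$N\fq\equiv1\pmod p$, and if
\[
\rho|_{D_\fp}\cong\mat{\eta}{*}{0}{*},\qquad
\rho|_{D_\fpb}\cong\mat{*}{*}{0}{\eta'}
\]
for unramified characters $\eta$ and $\eta'$. If such a representation over $E$
is irreducible, it is absolutely irreducible, because some element of $I_\fp$
acts with two distinct eigenvalues in $E$.

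\section{A space of cocycles}\label{s:coc}

In this section we use (H1)--(H3), which play no other role. Recall that for
$\fq\nmid p$ the maximal pro-$p$ quotient of $I_\fq$ is $\Z_p(1)$. Consequently,
for an unramified character $\theta:D_\fq\to\F^\times$,
\begin{equation}\label{tame}
\text{every cocycle $D_\fq\to\F(\theta)$ vanishes on $I_\fq$, unless
$\theta(\Frob_\fq)=N\fq$.}
\end{equation}

\begin{lemma}\label{hom}
A homomorphism $G_\Sigma\to\F$ is zero if it vanishes on $I_\fp$, on $I_\fpb$,
and on $I_\fq$ for all $\fq\in\Sigma$ with $N\fq\equiv1\pmod p$.
\end{lemma}

\begin{proof}
It is unramified everywhere by \eqref{tame}, so (H1) applies.
\end{proof}

Let $Z$ be the space of functions $z:G_\Sigma\to\F$ such that
\[
z(\sigma\sigma')=z(\sigma)+\chi_0^{-1}(\sigma)z(\sigma')
\qquad\text{and}\qquad z(I_\fpb)=0.
\]

\begin{prop}\label{selmer}
The restriction map $Z\to H^1(D_\fp,\F(\chi_0^{-1}))$ is injective. If $p$ is
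not anomalous, then $\dim Z\le1$.
\end{prop}

\begin{proof}
Let $z$ be in the kernel and put $K=F(\chi_0)$. The restriction of $z$ to $G_K$
is a $G_F$-equivariant homomorphism to $\F(\chi_0^{-1})$. It is unramified above
$p$ by assumption, and elsewhere by \eqref{tame} and (H2). Hence it is zero by
(H3). As $p\nmid[K:F]$, it follows that $z=(\chi_0^{-1}-1)a$ for some $a\in\F$.
Since $z(I_\fpb)=0$ and $\chi_0$ is ramified at $\fpb$, we get $a=0$.

By local duality and the local Euler characteristic formula,
\[
\dim H^1(D_\fp,\F(\chi_0^{-1}))
=1+\dim H^0(D_\fp,\F(\chi_0^{-1}))+\dim H^0(D_\fp,\F(\chi_0\omega)).
\]
The first $H^0$ vanishes, and so does the second if $p$ is not anomalous.
\end{proof}

\begin{rem}\label{gap}
Suppose that $p$ is anomalous, so that $H^2(D_\fp,\F(\chi_0^{-1}))\ne0$. The
character $\chi_0\omega$ is ramified at $\fpb$, so by Poitou--Tate duality
$H^2(G_\Sigma,\F(\chi_0^{-1}))$ surjects onto this local group. The global Euler
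characteristic formula now gives
\[
\dim H^1(G_\Sigma,\F(\chi_0^{-1}))=1+\dim H^2(G_\Sigma,\F(\chi_0^{-1}))\ge2 .
\]
Thus \emph{if the non-split extension $\rho_0$ is unique up to isomorphism, then
$p$ is not anomalous.} The proof of uniqueness in \cite[Theorem 3.2]{BK09} uses
that the anticyclotomic character $\chi_0^{-1}$ cannot occur in the $p$-torsion
of the semilocal units of $F(\chi_0)$ above $p$. By Frobenius reciprocity, it
does occur there when $p$ is anomalous. We see no reason why the other
hypotheses of \cite[Theorem 5.17]{BK09} should exclude such primes.
\end{rem}

\section{Modular forms and Galois representations}\label{s:mod}

For an elliptic newform $f$ let $\rho_f$ be its $p$-adic representation of
$G_\Q$. We use the following form of Wiles's theorem.

\begin{thm}[{\cite[Theorem 0.2]{Wiles}, \cite{TW}, \cite[Theorem 5.3]{Diamond}}]
\label{wiles}
Let $r:G_\Q\to\GL_2(\Oo)$ be unramified at almost all primes. Suppose that
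\begin{enumerate}
\item $r|_{D_p}\cong\smat{\psi_1}{*}{0}{\psi_2}$ with $\psi_1|_{I_p}=\epsilon$
and $\psi_2|_{I_p}=1$;
\item $\ov r$ is absolutely irreducible over
$\Q\bigl(\sqrt{(-1)^{(p-1)/2}p}\,\bigr)$;
\item $\ov r$ is the reduction of the representation of a newform.
\end{enumerate}
Then $r\cong\rho_f$ for a newform $f$ of weight $2$.
\end{thm}

We need this only for $\ov r$ induced from $F$. That case is the subject of
Chapter~4 of \cite{Wiles}, from which \cite{BK09} takes its bound on a Selmer
group.

We use two more standard facts. First, if $\mu$ has infinity type $z^{-1}$, then
$\Ind_F^\Q\mu_\fp$ is the representation of a newform of weight $2$, namely a
theta series of Hecke \cite[\S3]{Ribet77}. Second, if $f$ has weight $2$ and
$\rho_f|_{G_F}$ is absolutely irreducible, then the base change $\pi$ of $f$ to
$F$ is cuspidal of weight $2$, and its Galois representation is
$\rho_\pi=\rho_f|_{G_F}$ \cite{Langlands}.

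The next lemma is well known; compare \cite[Lemma 1]{Taylor} and
\cite[Lemma 8]{Berger}.

\begin{lemma}\label{mu}
There is a Hecke character $\mu$ of infinity type $z^{-1}$ such that
$\psi=\mu_\fp$ satisfies $\psi(\sigma^c)=\psi(\sigma)\Psi(\sigma)$ and
$\psi|_{I_\fp}=\epsilon$.
\end{lemma}

\begin{proof}
Write $C_F$ and $C_\Q$ for the idele class groups. By Hilbert's Theorem 90, the
map $x\mapsto\ov x/x$ identifies the compact group $C_F/C_\Q$ with a closed
subgroup of $C_F$. As $\tau$ is trivial on $C_\Q$, there is a unitary character
$\mu$ of $C_F$ with $\mu(\ov x/x)=\tau(x)$. On the unit circle in $\C^\times$ it
is $z\mapsto z^{-1}$. Multiplying $\mu$ by a power of the idelic norm, we make
its infinity type $z^{-1}$. Multiplying it by $\delta\circ N_{F/\Q}$, for a
Dirichlet character $\delta$ of $p$-power conductor, we make it unramified at
$\fpb$. Neither step affects the relation $\mu(\ov x)=\mu(x)\tau(x)$, which then
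shows that $\mu$ is unramified at $\fp$ too.
\end{proof}

\section{Rigidity and descent}\label{s:def}

Until Section~\ref{s:anom} we assume that $p$ is not anomalous. By
Proposition~\ref{selmer} we can fix $g\in G_\Sigma$ such that
\begin{equation}\label{g}
z\in Z,\ z(g)=0\quad\Longrightarrow\quad z=0 .
\end{equation}
This property of $g$ is preserved when $E$ is enlarged.

\subsection{Definitions}

\begin{definition}
A representation $\rho=(\rho_{ij}):G_\Sigma\to\GL_2(A)$ is \emph{normalized} if
it is unramified at every $\fq\in\Sigma$ with $N\fq\equiv1\pmod p$ and
\[
\rho\equiv\mat{1}{*}{0}{\chi_0}\bmod\fm,\qquad
\rho|_{I_\fp}=\mat{1}{*}{0}{\Psi},\qquad
\rho|_{I_\fpb}=\mat{1}{0}{*}{\Psi}.
\]
\end{definition}

\begin{lemma}\label{normal}
A $\Sigma$-minimal representation over $A$ with reduction
$\smat{1}{*}{0}{\chi_0}$ is normalized in a suitable basis. A $\Sigma$-minimal
representation over $E$ with $\ov\rho^{\rm ss}\cong1\oplus\chi_0$ is conjugate
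to a normalized representation over $\Oo$.
\end{lemma}

\begin{proof}
Let $e_1$ and $e_2$ generate the stable lines at $\fp$ and at $\fpb$ given by
$\Sigma$-minimality. Then $I_\fp$ fixes $e_1$, and $I_\fpb$ acts on $e_2$
through $\Psi$. Since $\chi_0$ is ramified at both primes, the reduction of
$e_1$ lies in the trivial subrepresentation and that of $e_2$ does not. So
$e_1,e_2$ is a basis, and it has the required properties.

Over $E$, choose a stable lattice. If its reduction has no trivial
subrepresentation, replace the lattice by the preimage of the line on which
$G_\Sigma$ acts through $\chi_0$. The new reduction has one, and the first
assertion applies.
\end{proof}

\subsection{Two entries determine the representation}

\begin{prop}\label{rigid}
Let $\rho$ and $\rho'$ be normalized representations over $A$.
\begin{itemize}
\item[(a)] All values of $\rho_{12}$ are multiples of $\rho_{12}(g)$, and all
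values of $\rho_{21}$ are multiples of $\rho_{21}(g^c)$.
\item[(b)] If $\rho_{12}(g)=\rho'_{12}(g)$ and
$\rho_{21}(g^c)=\rho'_{21}(g^c)$, then $\rho=\rho'$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the following two conditions on a function $y:G_\Sigma\to\F$:
\begin{align}
y(\sigma\sigma')&=y(\sigma)\chi_0(\sigma')+y(\sigma'),
& y(I_\fpb)&=0, & y(g)&=0;\label{up}\\
y(\sigma\sigma')&=y(\sigma)+\chi_0(\sigma)y(\sigma'),
& y(I_\fp)&=0, & y(g^c)&=0.\label{low}
\end{align}
Each of them forces $y=0$. This is \eqref{g}, applied to $z=\chi_0^{-1}y$ in the
first case and to $z(\sigma)=y(\sigma^c)$ in the second.

(a) Let $J$ be the ideal generated by the values of $\rho_{12}$. If a linear
form $\ell:J/\fm J\to\F$ kills $\rho_{12}(g)$, then $\ell\circ\rho_{12}$
satisfies \eqref{up}, so $\ell=0$. By Nakayama's lemma, $\rho_{12}(g)$ generates
$J$. For $\rho_{21}$ use \eqref{low} in the same way.

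(b) Let $J$ be the ideal generated by the entries of all the matrices
$\rho(\sigma)-\rho'(\sigma)$, and let $\ell:J/\fm J\to\F$ be a linear form.
Apply $\ell$ to each entry to get a matrix
$x(\sigma)=\ell(\rho(\sigma)-\rho'(\sigma))$. Then
\[
x(\sigma\sigma')=x(\sigma)\,\ov\rho(\sigma')+\ov{\rho'}(\sigma)\,x(\sigma'),
\]
and both $\ov\rho$ and $\ov{\rho'}$ have the form $\smat{1}{*}{0}{\chi_0}$. The
lower left entry of this identity shows that $x_{21}$ satisfies \eqref{low}, so
$x_{21}=0$. The diagonal entries then show that $x_{11}$ and
$\chi_0^{-1}x_{22}$ are homomorphisms. They vanish by Lemma~\ref{hom}, because
$\rho$ and $\rho'$ have the same diagonal on the inertia groups listed there.
The upper right entry now shows that $x_{12}$ satisfies \eqref{up}. Hence $x=0$,
and so $\ell=0$. Therefore $J=\fm J$, that is, $J=0$.
\end{proof}

\subsection{Descent to $\Q$}
Put $w=\smat0110$.

\begin{thm}\label{descent}
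Let $\rho$ be as in Theorem~\ref{main}. After enlarging $E$, there is a basis in
which $\rho$ is normalized over $\Oo$, has diagonal reduction, and satisfies
\begin{equation}\label{sym}
\rho(\sigma)=\Psi(\sigma)\,w\rho(\sigma^c)w\qquad(\sigma\in G_\Sigma).
\end{equation}
\end{thm}

\begin{proof}
Normalize $\rho$ by Lemma~\ref{normal}, and put $\beta=\rho_{12}(g)$ and
$\gamma=\Psi(g)\rho_{21}(g^c)$. Both are non-zero, by
Proposition~\ref{rigid}(a) and irreducibility, and $\gamma\in\varpi\Oo$. Adjoin
$u=\sqrt{\gamma/\beta}$ to $E$ and conjugate $\rho$ by $\diag(u,1)$. This
replaces $\beta$ and $\gamma$ by $u\beta=u^{-1}\gamma$, a square root of
$\beta\gamma$. By Proposition~\ref{rigid}(a), all off-diagonal entries now lie
in the maximal ideal. Thus $\rho$ is still normalized, its reduction is
diagonal, and
\begin{equation}\label{bal}
\rho_{12}(g)=\Psi(g)\rho_{21}(g^c).
\end{equation}
Define a second representation by
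\[
\rho'(\sigma)=\Psi(\sigma)\,w\rho(\sigma^c)w
=\Psi(\sigma)\mat{\rho_{22}(\sigma^c)}{\rho_{21}(\sigma^c)}
{\rho_{12}(\sigma^c)}{\rho_{11}(\sigma^c)} .
\]
It is normalized, by \eqref{psi} and because $\sigma\mapsto\sigma^c$ exchanges
$I_\fp$ and $I_\fpb$. By \eqref{bal},
\[
\rho'_{12}(g)=\Psi(g)\rho_{21}(g^c)=\rho_{12}(g),\qquad
\rho'_{21}(g^c)=\Psi(g)^{-1}\rho_{12}(g)=\rho_{21}(g^c).
\]
So $\rho'=\rho$ by Proposition~\ref{rigid}(b).
\end{proof}

\subsection{Modularity theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the basis of Theorem~\ref{descent} and the character $\psi=\mu_\fp$ of
Lemma~\ref{mu}, enlarging $E$ to contain its values. Put $r=\rho\otimes\psi$. By
\eqref{sym} we have $r(c\sigma c)=w\,r(\sigma)\,w$. Since $c^2=1$ and $w^2=1$,
setting $r(c)=w$ extends $r$ to a representation $G_\Q\to\GL_2(\Oo)$.

We check the hypotheses of Theorem~\ref{wiles}. As $p$ splits in $F$, we have
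$D_p=D_\fp$, and (1) follows from $\Sigma$-minimality, \eqref{psi} and
$\psi|_{I_\fp}=\epsilon$. The reduction of $r$ is
$\diag(\ov\psi,\ov\psi\chi_0)$ on $G_F$ and sends $c$ to $w$. So
$\ov r=\Ind_F^\Q\ov\psi$, which is the reduction of the representation of a
theta series. This gives (3). The quadratic field in (2) is different from $F$.
Moreover $\chi_0$ remains non-trivial on every subgroup of index two in $G_F$,
since its order on $I_\fp$ is $p-1>2$. This gives (2).

Hence $r\cong\rho_f$ for a newform $f$ of weight $2$. The restriction
$\rho_f|_{G_F}\cong\rho\otimes\mu_\fp$ is absolutely irreducible, so it is
attached to a cuspidal representation of weight $2$, the base change of $f$.
\end{proof}

\subsection{Anomalous primes}\label{s:anom}
Suppose now that $p$ is anomalous and $\rho$ is crystalline at $\fp$ and $\fpb$.
The same proof works with a subspace of $Z$.

Kummer theory and the valuation of $\Q_p^{\rm ur}$ give compatible linear maps
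$v:H^1(I_\fp,M(1))\to M$ for $M=\Oo$ and $M=\F$. Let $Z_0\subset Z$ be the
kernel of $z\mapsto v(z|_{I_\fp})$. By Proposition~\ref{selmer}, $Z_0$ embeds in
the line $\Z_p^\times\otimes\F$ of $H^1(D_\fp,\F(1))=\Q_p^\times\otimes\F$.
Choose $g$ so that \eqref{g} holds for $Z_0$.

A normalized representation over $\Oo$ gives two cocycles $I_\fp\to\Oo(1)$,
\[
\sigma\mapsto\Psi(\sigma)^{-1}\rho_{12}(\sigma)
\qquad\text{and}\qquad \sigma\mapsto\rho_{21}(\sigma^c).
\]
Call the representation \emph{flat} if $v$ kills both. Our $\rho$ is flat.
Indeed, each cocycle is the restriction of a crystalline class in
$H^1(\Q_p,E(\epsilon\theta))$ with $\theta$ unramified. If $\theta\neq1$, its
valuation is zero because Frobenius both fixes it and multiplies it by
$\theta(\Frob_\fp)$. If $\theta=1$, its valuation is zero because the
crystalline classes are spanned by those of units \cite[Example 3.9]{BlK}.

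Proposition~\ref{rigid} holds for flat representations over $\Oo$. In its proof
we may take $\ell$ to be division by a generator of $J$, followed by reduction.
Flatness is a linear condition and $\Oo$ is torsion-free, so the elements of $Z$
that arise lie in $Z_0$. Finally, in the proof of Theorem~\ref{descent},
conjugation by $\diag(u,1)$ rescales the two cocycles, and passing from $\rho$
to $\rho'$ exchanges them. Both operations preserve flatness. So
Theorem~\ref{descent} holds, and Section~\ref{s:proof} applies unchanged. This
completes the proof of Theorem~\ref{main}. \qed

\section{The theorems of Berger and Klosin}

In this section we translate Theorem~\ref{main} into the language of
\cite{BK09}. Numbering refers to the arXiv version of that paper.

\subsection{Modularity}
We begin with \cite[Theorem 5.17]{BK09}, omitting the hypotheses we do not need.

\begin{cor}\label{cor1}
Suppose $p\nmid\#\Cl_F$. Let $\phi_1$ and $\phi_2$ be Hecke characters of
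infinity types $z$ and $z^{-1}$ with $\phi=\phi_1/\phi_2$ unramified. Put
$\chi_0=\ov{\phi_\fp\epsilon}$, and suppose that $\chi_0$ and $\chi_0^{-1}$ are
$\Sigma$-admissible \cite[Definition 3.1]{BK09}. Let $\rho:G_\Sigma\to\GL_2(E)$
be irreducible, with
$\ov\rho^{\rm ss}\cong\ov{\phi_{1,\fp}\epsilon}\oplus\ov{\phi_{2,\fp}}$ and with
$\rho\otimes\phi_{2,\fp}^{-1}$ $\Sigma$-minimal. Suppose that one of the
following holds:
\begin{enumerate}
\item the non-split extension $\rho_0$ is unique, as asserted in
\cite[Corollary 3.5]{BK09};
\item $p$ is not anomalous;
\item $\rho\otimes\phi_{2,\fp}^{-1}$ is crystalline at $\fp$ and $\fpb$.
\end{enumerate}
Then $\rho$ is attached to a cuspidal automorphic representation of
$\GL_2(\A_F)$ of weight $2$.
\end{cor}

\begin{proof}
Take $\tau=\phi\,|\cdot|^{-1}$, so that $\Psi=\phi_\fp\epsilon$. Condition (2)
in the definition of admissibility, for $\chi_0$ and $\chi_0^{-1}$, is (H2), and
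condition (5) is (H3). By Remark~\ref{gap}, the first alternative implies the
second. So Theorem~\ref{main} applies to $\rho\otimes\phi_{2,\fp}^{-1}$. It
shows that $\rho$ is attached to the base change of $f$, twisted by the finite
order character $\phi_2/\mu$.
\end{proof}

For \cite[Theorem 1.1]{BK09} no reservation is needed. Let $\Omega$ be a N\'eron
period of an elliptic curve with complex multiplication by $\Oo_F$ and good
reduction above $p$. We will use that $\Psi\epsilon$ is attached to
$\lambda=\tau|\cdot|^{-1}$, of infinity type $\ov z^{-2}$. Thus $p$ is anomalous
exactly when $\lambda(\varpi_\fp)\equiv1\pmod\varpi$, and
$\lambda(\varpi_\fp)^k=\ov\alpha^2$ if $\fp^k=(\alpha)$.

\begin{cor}\label{cor2}
Let $F\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$ have class number one. Suppose that $p$
does not divide the class number of the ray class field of conductor $p$, that
$L(1,\tau)/\Omega^2$ has positive $p$-adic valuation, and that \textup{(H2)}
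holds.\footnote{Condition (2) of \cite[Theorem 1.1]{BK09} is printed with
$\pm N\fq$. We read this as $(N\fq)^{\pm1}$, as is required for that theorem to
be a special case of \cite[Theorem 5.17]{BK09}.} Then every irreducible
$\Sigma$-minimal $\rho:G_\Sigma\to\GL_2(\ov\Q_p)$ with
$\ov\rho^{\rm ss}\cong1\oplus\chi_0$ is the representation of a cuspform of
weight $2$ on $\GL_2(\A_F)$, twisted by a Hecke character of infinity type $z$.
\end{cor}

\begin{proof}
By compactness $\rho$ is defined over some $E$. The ray class field contains
$F(\chi_0)$ and has degree prime to $p$ over $F$, so (H3) holds. It remains to
see that $p$ is not anomalous, which is a finite check.

Write $\Oo_F=\Z+\Z z_F$, with discriminant $-d$. Then
$L(1,\tau)=\frac{\pi^2}{6}E_2^*(z_F)$, where $E_2^*$ is the non-holomorphic
Eisenstein series of weight $2$. Hence $(L(1,\tau)/\Omega^2)^6$ is a $p$-adic
unit times the value at $z_F$ of
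\[
(E_2^*)^6/\Delta=s_2^6\,(j-1728)^3/j^2,\qquad s_2=E_2^*E_4/E_6 .
\]
The values of $j$ and $s_2$ are classical (see \cite{Chud,Milla}). They show
that this number is $\pm n^6/d^3$, with $n$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
d&7&8&11&19&43&67&163\\ \hline
j^{1/3}&-15&20&-32&-96&-960&-5280&-640320\\
s_2&\frac5{21}&\frac5{14}&\frac{32}{77}&\frac{32}{57}&\frac{640}{903}&
\frac{33440}{43617}&\frac{77265280}{90856689}\\
n&3&4&8&24&144&24\cdot19&48\cdot181
\end{array}
\]
Since $181$ is inert in $\Q(\sqrt{-163})$, we must have $d=67$ and $p=19$. Then
$\fp=(\alpha)$ with $\alpha=(3\pm\sqrt{-67})/2$, and
$\ov\alpha^2\equiv9\not\equiv1\pmod\fp$.
\end{proof}

\begin{example}
In \cite[Example 5.20]{BK09} one has $F=\Q(\sqrt{-51})$ and $p=5$, and (H3) is
checked there assuming GRH. Here $\fp^2=(\alpha)$ with
$\alpha=(7\pm\sqrt{-51})/2$. So
$\lambda(\varpi_\fp)^2\equiv49\equiv-1\pmod\varpi$, and $p$ is not anomalous.
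The unverified assumption made in that example, that the $L$-value has valuation
exactly one, can therefore be dropped.
\end{example}

\subsection{The deformation ring}\label{s:R}
Assume (H1)--(H3) and that $p$ is not anomalous. Let $\rho$ be as in
Theorem~\ref{main}. By Lemma~\ref{normal} and Proposition~\ref{rigid}(a), we can
normalize it over $\Oo$ so that $\rho_{12}(g)=1$. Its reduction $\rho_0$ is then
non-split, and is independent of $\rho$ by Proposition~\ref{rigid}(b). Let $R$
be the universal $\Sigma$-minimal deformation ring of $\rho_0$ \cite{Mazur}.

\begin{prop}\label{RT}
If $\rho_0$ has no upper-triangular $\Sigma$-minimal deformation to
$\GL_2(\Oo/\varpi^2)$, then $R=\Oo$. In particular, $\rho$ is the only
representation over $E$ satisfying the hypotheses of Theorem~\ref{main}.
\end{prop}

\begin{proof}
Normalize the universal deformation $\rho^u$ so that $\rho^u_{12}(g)=1$, and put
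$t=\rho^u_{21}(g^c)$. By Proposition~\ref{rigid}(a), $\rho^u$ is upper
triangular modulo $t$. If $t$ does not generate the maximal ideal, then $R/(t)$
surjects onto $\Oo/\varpi^2$ or onto $\F[X]/X^2$. The first case is excluded by
hypothesis. In the second, Proposition~\ref{rigid}(b) shows that the resulting
deformation is the constant one, which contradicts surjectivity. So the maximal
ideal of $R$ is principal. Since $\rho$ gives a surjection $R\to\Oo$, the ring
$R$ is a discrete valuation ring and the surjection is an isomorphism.
\end{proof}

The Hecke algebra $\T_\Sigma$ of \cite{BK09} is generated by the eigenvalues of
a set of cuspforms whose twisted Galois representations, by
\cite{Taylor,BH,Urban}, are among those just considered; the field $E$ is taken
large enough there for them to be defined over it. The set is non-empty when the
$L$-value is divisible by $\varpi$ \cite{Berger}. In that case
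Proposition~\ref{RT} gives $R=\Oo=\T_\Sigma$, and shows that $\rho$ comes from
one of these cuspforms. Under the original hypotheses, with $\rho_0$ unique,
this proves modularity a second time, without Theorem~\ref{wiles}.

\end{document}
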